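\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
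\newcommand{\Rib}{\mathrm{Rib}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\Div}{\mathrm{div}}

\title[Distal expansions of ordered abelian groups and dense pairs]{Distal expansions of ordered abelian groups\\ and dense pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every ordered abelian group has a distal expansion, as conjectured by Aschenbrenner, Chernikov, Gehret and Ziegler. The proof applies twice a relative quantifier elimination for abelian structures filtered by pure substructures. It follows that a henselian valued field has a distal expansion exactly when it is finitely ramified and its residue field has one. In characteristic $0$, the same condition decides the matter for its expansion by a generic derivation and for its dense pairs. We also construct generic derivations on o-minimal groups that define a field on some interval, and deduce that every dense pair of o-minimal expansions of ordered groups has a distal expansion. This answers a question of P.~Simon.
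\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Distal theories were introduced by P.~Simon \cite{Sim13} to single out the NIP theories with no stable behaviour. Relations definable in a distal structure satisfy strong combinatorial bounds, among them the strong Erd\H{o}s--Hajnal property \cite{CSt}. These bounds pass to reducts, although distality does not. For a given NIP structure, the useful question is therefore whether it has a distal expansion.

P.~Cubides Kovacsics and F.~Point \cite{CKP} showed that generic derivations supply such expansions. If a topological field in their class is distal, it remains distal when a generic derivation is added, and the field of constants then makes it an expansion of a dense pair. This covers dense pairs of real closed fields, and dense pairs of finitely ramified henselian fields whose residue field and value group are distal.

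Two problems stand between this result and a complete picture. The first concerns the value group. Every ordered abelian group is NIP \cite{GS}, but many are not distal. M.~Aschenbrenner, A.~Chernikov, A.~Gehret and M.~Ziegler conjectured that every ordered abelian group has a distal expansion \cite[Section 3]{ACGZ}. The second is the question of Simon that motivated the application in \cite{CKP}: does every dense pair of o-minimal expansions of an ordered group have a distal expansion? Such pairs are never distal themselves \cite{HN}. This article settles both problems.

\section*{Main results}

Our main theorem is the conjecture from \cite{ACGZ}.

\begin{theorem*}[Theorem \ref{thm:oag} below]
Every ordered abelian group has a distal expansion.
\end{theorem*}

The question of which ordered abelian groups are themselves distal is studied in \cite[Section 3]{ACGZ} and by K.~Okura \cite{Oku}. As far as we know, the existence of a distal expansion has remained open in general.

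The obstruction to distality lies in the quotients $G/mG$. They are filtered by the images of the convex subgroups of $G$, and the graded pieces, called ribs, may be infinite and stable. Since all convex subgroups are already in use, the ribs cannot be broken up by adding more of them. We show instead that quantifiers can be eliminated relative to the ribs, whatever extra structure these carry, and that distality lifts from the ribs to the group (Theorems \ref{thm:qe} and \ref{thm:lift}). This holds for any abelian structure filtered by pure substructures. The troublesome ribs of $G$ assemble into one such structure, which has a filtration whose own ribs are uniformly finite. A second application of the same theorems finishes the proof.

Several ingredients have predecessors. Spines and ribs of ordered abelian groups go back to the work of Y.~Gurevich and P.~H.~Schmitt (see \cite{GS}), and R.~Cluckers and I.~Halupczok \cite{CH} eliminate quantifiers relative to the spines. Theorem \ref{thm:qe} is a version for arbitrary chains of the elimination for pure short exact sequences in \cite[Section 4]{ACGZ}. The idea of removing a stable quotient by putting a valuation on it appears in the work of A.~Gehret and T.~Nell \cite{GN}.

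For valued fields we obtain a criterion in which the value group enters only through ramification. Here $T_\delta^*$ is the expansion of $T$ by a generic derivation and $T_P$ is the theory of dense pairs of models of $T$.

\begin{theorem*}[Theorem \ref{thm:hensel} and Corollary \ref{cor:henselpairs} below]
Let $T$ be the theory of a non-trivially valued henselian field $K$ of characteristic $0$. The following are equivalent.
\begin{enumerate}
\item $K$ is finitely ramified and its residue field has a distal expansion.
\item $T$ has a distal expansion.
\item $T_\delta^*$ has a distal expansion.
\item $T_P$ has a distal expansion.
\end{enumerate}
\end{theorem*}

For example, all four conditions hold for the Hahn fields $\mathbb C(\!(t^\Gamma)\!)$, $\R(\!(t^\Gamma)\!)$ and $\Q_p(\!(t^\Gamma)\!)$, for every ordered abelian group $\Gamma\neq 0$. Finally, we answer Simon's question.

\begin{theorem*}[Theorem \ref{thm:simon} below]
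If $T$ is an o-minimal theory expanding the theory of ordered groups, then $T_P$ has a distal expansion.
\end{theorem*}

This was known for ordered vector spaces \cite{Nell}, for real closed fields \cite{CKP}, and for o-minimal expansions of real closed fields, by work of A.~Fornasiero and E.~Kaplan \cite{FK}. The case left open is that of a structure which defines a field on a bounded interval only. We treat it by adapting the derivations of \cite{FK}, letting them take their values in that field.

\medskip

Section \ref{sec:filtered} develops the elimination of quantifiers and the lifting of distality. Section \ref{sec:oag} proves the conjecture. Henselian fields are treated in Section \ref{sec:hensel}, and dense pairs in Section \ref{sec:pairs}. Appendix \ref{app} contains the proof of a criterion for distality that is used throughout.

\section{Filtered abelian structures}\label{sec:filtered}

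\subsection{Preliminaries}

\subsubsection{Model theory}
Theories are complete and may have many sorts. Types and algebraic closures are computed in a monster model. For a partitioned formula $\varphi(x;y)$ and a set $B$ of $y$-tuples, $\tp_\varphi(a/B)$ is the set of those formulas $\varphi(x;b)$ and $\neg\varphi(x;b)$, with $b\in B$, that $a$ satisfies. A \emph{coloured order} is a linear order with any family of unary predicates.

\subsubsection{Distality}
A theory is \emph{distal} if the following holds: whenever $(b_i)_{i\in\Q}$ is indiscernible and $(b_i)_{i\neq0}$ is indiscernible over a tuple $a$, the whole sequence is indiscernible over $a$. A theory \emph{has a distal expansion} if it is contained in a distal theory in a larger language, possibly with more sorts. Both terms are applied to a structure when they apply to its theory.

\begin{fact}[see {\cite[Section 1]{ACGZ}}]\label{fact:distal}\leavevmode
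\begin{enumerate}
\item In the definition of distality it suffices to consider single elements $a$.
\item \textup{(\cite[Theorem 21]{CSi})} In a distal theory, for every $\varphi(x;y)$ there is a formula $\theta(x;y_1,\ldots,y_N)$ with this property. For every $a$ and every finite $B$ with $|B|\geqslant2$, there are $b_1,\ldots,b_N\in B$ such that $\theta(x;b_1,\ldots,b_N)$ holds of $a$ and implies $\tp_\varphi(a/B)$.
\item Distality is preserved by naming constants, by adding imaginary sorts, and by passing to the full induced structure on some of the sorts.
\item A dp-minimal expansion of a linear order is distal. This includes o-minimal structures, $(\Z,+,<)$, and coloured orders \cite{Sim11}.
\end{enumerate}
\end{fact}

Suppose that a structure $X$ is interpretable in a distal structure $\cN$. By (3), $X$ and $\cN$ together with the maps of the interpretation form a distal structure, and this structure expands $X$ itself.

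\begin{definition}
A formula $\varphi(x;y)$ is \emph{finitely isolated} if there is $N$ such that, for every $a$ and every finite set $B$ of $y$-tuples, some $B_0\subseteq B$ with $|B_0|\leqslant N$ satisfies
\[
\tp(a/\acl(B_0))\vdash\tp_\varphi(a/B).
\]
\end{definition}

The following variant of Fact \ref{fact:distal}(2) and its converse is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:criterion}
In a distal theory every formula is finitely isolated. Conversely, a theory is distal if every formula $\varphi(x;y)$ with $x$ a single variable is finitely isolated.
\end{proposition}

Boolean combinations of finitely isolated formulas are finitely isolated. In particular, a disjoint union of finitely many distal structures is distal.

\subsection{Leading term maps}

Let $T$ be a theory, and let $\cR$ be a reduct of its monster model, consisting of some of the sorts and some of the $\emptyset$-definable relations on them. We put into abstract form the familiar argument by nearest centres. See \cite[Section 5]{ACGZ} and \cite{Tar} for related results on valued fields.

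\begin{definition}\label{def:lt}
A \emph{leading term map} is a $\emptyset$-definable map $\ell$ from a $\emptyset$-definable abelian group $U$ to a sort of $\cR$, for which there is a partial binary operation $\boxplus$, $\emptyset$-definable in $\cR$, such that:
\begin{enumerate}[(L1)]
\item $\ell(u+u')=\ell(u)\boxplus\ell(u')$ whenever the right-hand side is defined;
\item for every $u\in U$ and every finite non-empty $C\subseteq U$, there is $c^*\in C$ such that $\ell(u-c^*)\boxplus\ell(c^*-c)$ is defined for all $c\in C$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:centres}
Suppose that $\cR$ is distal. Suppose also that every formula $\varphi(x;b)$ in a single variable $x$ is equivalent to one of the form
\[
\chi\big(h_0(x),\ell_1(h_1(x)-c_1),\ldots,\ell_k(h_k(x)-c_k),e\big),
\]
where $\chi$ is a formula of $\cR$, the $\ell_j$ are leading term maps, the $h_j$ are $\emptyset$-definable maps, and $c_1,\ldots,c_k,e$ lie in $\acl(b)$. Then $T$ is distal.
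\end{proposition}

\begin{proof}
We show that $\varphi(x;y)$ is finitely isolated. By compactness, finitely many choices of $\chi$, the $\ell_j$ and the $h_j$ suffice for all $b$. Splitting $B$ accordingly, we may assume that a single choice works for every $b\in B$, with parameters $c_j(b)$ and $e(b)$.

Fix $a$. For each $j$, apply (L2) to $h_j(a)$ and $\{c_j(b):b\in B\}$, and let $c_j^*=c_j(b_j)$ be the resulting point. Put
\begin{align*}
\lambda(x)&=\big(h_0(x),\ell_1(h_1(x)-c_1^*),\ldots,\ell_k(h_k(x)-c_k^*)\big),\\
\mu(b)&=\big(\ell_1(c_1^*-c_1(b)),\ldots,\ell_k(c_k^*-c_k(b)),e(b)\big).
\end{align*}
Let $\chi^+(\lambda;\mu)$ be the formula of $\cR$ saying that all $\lambda_j\boxplus\mu_j$ are defined and that $\chi(\lambda_0,\lambda_1\boxplus\mu_1,\ldots,\lambda_k\boxplus\mu_k,\mu_{k+1})$ holds. Define $\chi^-$ in the same way from $\neg\chi$. By (L1), $\chi^+(\lambda(x);\mu(b))$ implies $\varphi(x;b)$, and $\chi^-(\lambda(x);\mu(b))$ implies $\neg\varphi(x;b)$. By the choice of the $c_j^*$, for each $b\in B$ one of the two holds at $x=a$.

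The formulas $\chi^\pm$ are finitely isolated in $\cR$. So there are $B_1\subseteq B$, of size bounded in terms of $\chi^\pm$ alone, and a formula $\theta$ of $\cR$ over $\acl(\mu(B_1))$ that holds of $\lambda(a)$ and implies its $\chi^+$-type and its $\chi^-$-type over $\mu(B)$. Then $\theta(\lambda(x))$ is a formula over $\acl(B_1\cup\{b_1,\ldots,b_k\})$. It holds of $a$ and implies $\tp_\varphi(a/B)$.
\end{proof}

\subsection{Filtrations and ribs}

An \emph{abelian structure} is a many-sorted structure whose sorts are abelian groups and whose other primitives are homomorphisms between sorts. Let $A$ be one. For a tuple of variables $y$, let $A^y$ be the corresponding product of sorts. A \emph{pp-formula} $\varphi(y)$ is an existentially quantified conjunction of equations, and it defines a subgroup $\varphi(A)$ of $A^y$. A substructure $A'$ is \emph{pure} if $\varphi(A')=\varphi(A)\cap(A')^y$ for every pp-formula $\varphi$. For subgroups of an abelian group, this is equivalent to the usual condition that $mA\cap A'=mA'$ for all $m$ \cite[Section 28]{Fuchs}.

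\begin{definition}
A \emph{filtration} of $A$ is a non-decreasing family $(A_\alpha)_{\alpha\in\Gamma}$ of pure substructures, indexed by a linear order, with the following property. For every pp-formula $\varphi(y)$ and every $a\in A^y\setminus\varphi(A)$, there is a largest $\alpha$ such that $a\notin\varphi(A)+A_\alpha^y$. We denote it by $v_\varphi(a)$.
\end{definition}

Fix a filtration. Set $v_\varphi(a)=-\infty$ for $a\in\varphi(A)$, and $A_{-\infty}=0$. For $\alpha\in\Gamma$ we have the subgroups
\begin{align*}
\varphi_{<\alpha}&\coloneqq\{a:v_\varphi(a)<\alpha\}=\varphi(A)+A_\alpha^y,\\
\varphi_{\leqslant\alpha}&\coloneqq\{a:v_\varphi(a)\leqslant\alpha\}=\bigcap_{\beta>\alpha}\varphi_{<\beta},
\end{align*}
where an empty intersection means $A^y$. The \emph{rib} of $\varphi$ at $\alpha$ is $S_{\varphi,\alpha}\coloneqq\varphi_{\leqslant\alpha}/\varphi_{<\alpha}$. Let $S_\varphi$ be the disjoint union of the $S_{\varphi,\alpha}$ and one further point $\ast$. Define $\ell_\varphi\colon A^y\to S_\varphi$ as follows: it sends $\varphi(A)$ to $\ast$, and any other $a$ to its class in $S_{\varphi,v_\varphi(a)}$. That class is non-zero.

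Suppose that $h$ is a tuple of terms such that $\varphi(y)\to\psi(h(y))$ holds in all abelian structures of our language. Then $h$ maps $\varphi_{<\alpha}$ into $\psi_{<\alpha}$ for every $\alpha$. Hence it maps $\varphi_{\leqslant\alpha}$ into $\psi_{\leqslant\alpha}$, and induces homomorphisms $h_\alpha\colon S_{\varphi,\alpha}\to S_{\psi,\alpha}$.

\begin{definition}
The structure $\Rib(A)$ has sorts $\Gamma$ and $S_\varphi$, for all pp-formulas $\varphi$. Its primitives are the order of $\Gamma$, the constants $\ast$, and the graphs of the projections $S_\varphi\setminus\{\ast\}\to\Gamma$, of fibrewise addition, and of the fibrewise maps $(h_\alpha)_{\alpha\in\Gamma}$. If $\cR$ is an expansion of $\Rib(A)$, possibly with more sorts, then $(A,\cR)$ is the structure consisting of $A$, $\cR$ and the maps $\ell_\varphi$.
\end{definition}

The $A_\alpha$ are uniformly definable in $(A,\cR)$: in each sort, $A_\alpha$ is given by $v_{y=0}(a)<\alpha$.

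\begin{lemma}\label{lem:lt}
Each $\ell_\varphi$ is a leading term map.
\end{lemma}

\begin{proof}
Let $\ast$ be neutral for $\boxplus$. If $r$ and $r'$ lie over different points of $\Gamma$, let $r\boxplus r'$ be the one over the larger point. If they lie in the same rib, let $r\boxplus r'=r+r'$ when this sum is non-zero, and leave it undefined otherwise. Then (L1) holds. For (L2), choose $c^*$ with $v_\varphi(u-c^*)$ minimal. If $\ell_\varphi(u-c^*)\boxplus\ell_\varphi(c^*-c)$ were undefined, we would have $v_\varphi(u-c)<v_\varphi(u-c^*)$. These properties are first order, so they persist in the monster model.
\end{proof}

\subsection{Relative quantifier elimination}

Purity is used only in the next lemma, which says that a linear system with errors of different sizes can be solved one level at a time.

Let $x$ be a single variable. For $1\leqslant j\leqslant k$, let $\varphi_j(y_j)$ be a pp-formula and let $t_j(x)$ be a tuple of terms of the same sorts as $y_j$. For $1\leqslant i\leqslant k$, consider the pp-formula
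\[
\psi_i(y_1,\ldots,y_i)\coloneqq\exists x\bigwedge_{j\leqslant i}\varphi_j(t_j(x)+y_j).
\]
To lighten notation, we omit the superscripts on powers of $A_\alpha$.

\begin{lemma}\label{lem:system}
Let $\alpha_1\leqslant\cdots\leqslant\alpha_k$ lie in $\Gamma\cup\{-\infty\}$, and let $u_j\in A^{y_j}$. The system
\[
t_j(x)+u_j\in\varphi_j(A)+A_{\alpha_j}\qquad(1\leqslant j\leqslant k)
\]
has a solution if and only if $(u_1,\ldots,u_i)\in\psi_i(A)+A_{\alpha_i}$ for every $i$.
\end{lemma}

\begin{proof}
Suppose $x$ is a solution, and choose $e_j\in A_{\alpha_j}$ with $t_j(x)+u_j-e_j\in\varphi_j(A)$. Then $(u_j-e_j)_{j\leqslant i}\in\psi_i(A)$ and $(e_j)_{j\leqslant i}\in A_{\alpha_i}$, as required.

For the converse, we find by descending induction on $i$ an element $x_i$ such that
\[
t_j(x_i)+u_j\in\varphi_j(A)+A_{\max(\alpha_i,\alpha_j)}\quad\text{for all }j.
\]
Then $x_1$ is a solution. The hypothesis for $i=k$ provides $x_k$. Given $x_{i+1}$, write, for $j\leqslant i$,
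\[
t_j(x_{i+1})+u_j=f_j+e_j,\qquad f_j\in\varphi_j(A),\quad e_j\in A_{\alpha_{i+1}}.
\]
The tuples $(t_j(x_{i+1}))_{j\leqslant i}$ and $(f_j)_{j\leqslant i}$ satisfy $\psi_i$, with witnesses $-x_{i+1}$ and $0$. By the hypothesis for $i$, we can therefore write $(e_j)_{j\leqslant i}=e'+e''$ with $e'\in\psi_i(A)$ and $e''\in A_{\alpha_i}$. Then $e'$ lies in $A_{\alpha_{i+1}}$, which is pure. So there is $z\in A_{\alpha_{i+1}}$ with $t_j(z)+e'_j\in\varphi_j(A)$ for all $j\leqslant i$.

Put $x_i=x_{i+1}+z$. For $j\leqslant i$ we get
\[
t_j(x_i)+u_j=f_j+(t_j(z)+e_j')+e_j''\in\varphi_j(A)+A_{\alpha_i}.
\]
For $j>i$ the required condition is preserved, because $t_j(z)\in A_{\alpha_{i+1}}\subseteq A_{\alpha_j}$.
\end{proof}

\begin{theorem}\label{thm:qe}
Let $A$ be an abelian structure with a filtration, and let $\cR$ be any expansion of $\Rib(A)$. Let $w$ range over tuples from $A$ and $z$ over tuples from $\cR$. In $(A,\cR)$, every formula in $(w,z)$ is equivalent to one of the form
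\[
\chi\big(\ell_{\varphi_1}(t_1(w)),\ldots,\ell_{\varphi_k}(t_k(w)),z\big),
\]
where $\chi$ is a formula of $\cR$ and the $t_j$ are tuples of terms of $A$.
\end{theorem}

\begin{proof}
Call such formulas special. Atomic formulas are equivalent to special ones, since $t(w)=0$ if and only if $\ell_{y=0}(t(w))=\ast$. Special formulas are closed under Boolean combinations and under quantification over $\cR$. It remains to eliminate a quantifier $\exists x$ over a sort of $A$.

Terms are additive, so the formula in question is equivalent to
\[
\exists r_1\cdots\exists r_k\Big(\chi(r_1,\ldots,r_k,z)\wedge\exists x\bigwedge_{j\leqslant k}\ell_{\varphi_j}(t_j(x)+b_j)=r_j\Big),
\]
where the $b_j$ are tuples of terms in the remaining variables. It suffices to express the second conjunct by a special formula in the $b_j$ and $r_j$. We may distinguish finitely many cases, defined in $\Rib(A)$ by conditions on the $r_j$. If some $r_j$ is the zero of a rib, the conjunct is false. Otherwise let $\alpha_j$ be the point of $\Gamma$ below $r_j$, with $\alpha_j=-\infty$ if $r_j=\ast$. After renumbering, we may assume that $\alpha_1\leqslant\cdots\leqslant\alpha_k$.

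Choose $c_j$ with $\ell_{\varphi_j}(c_j)=r_j$, taking $c_j=0$ if $r_j=\ast$. Then
\[
\ell_{\varphi_j}(t_j(x)+b_j)=r_j\iff t_j(x)+b_j-c_j\in\varphi_j(A)+A_{\alpha_j}.
\]
By Lemma \ref{lem:system}, such an $x$ exists if and only if, for every $i$,
\begin{equation}\label{eq:level}
(b_1,\ldots,b_i)-(c_1,\ldots,c_i)\in\psi_i(A)+A_{\alpha_i}.
\end{equation}

Fix $i$, and write $\alpha=\alpha_i$ and $b=(b_1,\ldots,b_i)$. If $\alpha=-\infty$, then \eqref{eq:level} says that $\ell_{\psi_i}(b)=\ast$. Suppose $\alpha\in\Gamma$. For $j\leqslant i$, let $h^j(y_j)=(0,\ldots,y_j,\ldots,0)$. The implication $\varphi_j(y_j)\to\psi_i(h^j(y_j))$ holds in all abelian structures, with witness $x=0$. Moreover $c_j\in(\varphi_j)_{\leqslant\alpha}$, and its class in $S_{\varphi_j,\alpha}$ is $r_j$ if $\alpha_j=\alpha$ and zero if $\alpha_j<\alpha$. Hence $(c_1,\ldots,c_i)$ lies in $(\psi_i)_{\leqslant\alpha}$, and its class in $S_{\psi_i,\alpha}$ is
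\[
s=\sum_{j\leqslant i,\ \alpha_j=\alpha}h^j_\alpha(r_j).
\]
So \eqref{eq:level} says that either $s\neq0$ and $\ell_{\psi_i}(b)=s$, or $s=0$ and $v_{\psi_i}(b)<\alpha$. This is a formula of $\Rib(A)$ in $\ell_{\psi_i}(b)$ and $r_1,\ldots,r_i$.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $A$ be an abelian structure with a filtration, and let $\cR$ be a distal expansion of $\Rib(A)$. Then $(A,\cR)$ is distal.
\end{theorem}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:centres}, using Theorem \ref{thm:qe}. If $x$ ranges over a sort of $\cR$, then $\varphi(x;b)$ has the form $\chi(x,e)$ with $e\in\dcl(b)$. If $x$ ranges over a sort of $A$, write each tuple of terms $t_j(x,b)$ as $h_j(x)-c_j$, with $h_j(x)=t_j(x,0)$ and $c_j=-t_j(0,b)$, and apply Lemma \ref{lem:lt}.
\end{proof}

\section{Ordered abelian groups}\label{sec:oag}

\subsection{Families of torsion groups}

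For an abelian group $H$, let $H[m]$ be its $m$-torsion subgroup. A group is \emph{cocyclic} if it is a non-zero subgroup of a Pr\"ufer group $\Z(p^\infty)$. If $C$ is cocyclic, then $|C[m]|\leqslant m$.

\begin{lemma}\label{lem:chain}
Every torsion abelian group $H$ has a chain of pure subgroups $(H_i)_{i\leqslant\lambda}$, indexed by an ordinal and continuous at limits, such that $H_0=0$, $H_\lambda=H$, and every $H_{i+1}/H_i$ is cocyclic.
\end{lemma}

\begin{proof}
If $H_i\neq H$, then the torsion group $H/H_i$ has a cocyclic direct summand, by a theorem of Kulikov \cite[Corollary 27.3]{Fuchs}. Let $H_{i+1}$ be its preimage. It is pure in $H$, because $H_i$ is pure in $H$ and $H_{i+1}/H_i$ is pure in $H/H_i$. The union of a chain of pure subgroups is pure.
\end{proof}

Let $\Gamma$ be a non-empty coloured order, and let $(H_\alpha)_{\alpha\in\Gamma}$ be a family of torsion abelian groups. Let $\cH$ be the structure with sorts $\Gamma$ and $\bigsqcup_\alpha H_\alpha[m]$ for $m\geqslant1$. It carries the coloured order, the projections to $\Gamma$, fibrewise addition, and fibrewise multiplication by $k$ from $H_\alpha[m]$ to $H_\alpha[m']$ whenever $m$ divides $km'$.

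\begin{proposition}\label{prop:torsion}
The structure $\cH$ is interpretable in a distal structure.
\end{proposition}

\begin{proof}
Choose chains $(H_{\alpha,i})_{i\leqslant\lambda_\alpha}$ as in Lemma \ref{lem:chain}. Order $I=\{(\alpha,i):\alpha\in\Gamma,\ i\leqslant\lambda_\alpha\}$ lexicographically, and put
\[
E=\bigoplus_{\alpha\in\Gamma}H_\alpha,\qquad E_{(\alpha,i)}=\Big(\bigoplus_{\beta<\alpha}H_\beta\Big)\oplus H_{\alpha,i}.
\]
Let $\bE$ be the abelian structure with sorts $E[m]$, for $m\geqslant1$, and with the multiplication maps as above. Define $\bE_\iota$, $\bH_\alpha$ and $\bH_{\alpha,i}$ in the same way from the corresponding groups. A pp-formula of $\bE$ translates into a pp-formula of $E$, by adding equations $my=0$ for its free and bound variables. Since $E_\iota$ is pure in $E$, it follows that $\bE_\iota$ is pure in $\bE$.

We check that $(\bE_\iota)_{\iota\in I}$ is a filtration. Let $a=(a_\alpha)$ be a tuple outside $\varphi(\bE)=\bigoplus_\alpha\varphi(\bH_\alpha)$. It has finite support, so there is a largest $\alpha$ with $a_\alpha\notin\varphi(\bH_\alpha)$. By continuity, the least $i$ with $a_\alpha\in\varphi(\bH_\alpha)+\bH_{\alpha,i}$ is a successor $j+1$. Then $(\alpha,j)$ is the largest $\iota$ with $a\notin\varphi(\bE)+\bE_\iota$.

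Next we bound the ribs. No tuple has value $(\alpha,\lambda_\alpha)$, so the ribs at these points are zero. Any other $\iota=(\alpha,j)$ has the successor $\iota'=(\alpha,j+1)$, and $S_{\varphi,\iota}$ is a quotient of $\bE_{\iota'}^y/\bE_\iota^y$. The group $E_{\iota'}[m]/E_\iota[m]$ embeds in the $m$-torsion of the cocyclic group $E_{\iota'}/E_\iota$. Hence $|S_{\varphi,\iota}|$ has a finite bound that depends only on $\varphi$.

Number the elements of each rib. For each fibrewise primitive of $\Rib(\bE)$, there are then finitely many possibilities for its restriction to the fibres over $\iota$. Record by colours on $I$ which one occurs, and record the sizes of the ribs as well. Add colours marking the points $(\alpha,0)$ and the points $(\alpha,\lambda_\alpha)$, and give $(\alpha,0)$ the colours of $\alpha$. Now $\Rib(\bE)$, with these colours, is interpretable in the disjoint union of the coloured order $I$ and $(\Z,+,<)$, where $\Z$ merely supplies the labels. So it has a distal expansion $\cR$, and $(\bE,\cR)$ is distal by Theorem \ref{thm:lift}.

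Finally we interpret $\cH$ in $(\bE,\cR)$. Identify $\alpha$ with $(\alpha,0)$. The point $(\alpha,\lambda_\alpha)$ is the first one at or above $(\alpha,0)$ with the second marking, so it is a definable function of $\alpha$. The subgroups $E_\iota[m]$ are uniformly definable, and
\[
H_\alpha[m]\cong E_{(\alpha,\lambda_\alpha)}[m]/E_{(\alpha,0)}[m],
\]
compatibly with all the operations.
\end{proof}

\subsection{The ribs of an ordered abelian group}

Let $G$ be an $\aleph_1$-saturated ordered abelian group, and let $(G_\alpha)_{\alpha\in\Gamma}$ list all its convex subgroups, in increasing order. Convex subgroups are pure. If $a\notin\varphi(G)$, the union of the convex subgroups $C$ with $a\notin\varphi(G)+C^y$ is again such a subgroup. So $(G_\alpha)_{\alpha\in\Gamma}$ is a filtration of the abelian group $G$.

For $m\geqslant0$, write $S_m$ and $\ell_m$ for $S_\varphi$ and $\ell_\varphi$ when $\varphi(y)$ is $\exists z\,(y=mz)$. Thus
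\[
S_{m,\alpha}=\Big(\bigcap_{\beta>\alpha}(mG+G_\beta)\Big)\Big/(mG+G_\alpha).
\]
If $km\in m'\Z$, multiplication by $k$ induces maps $S_{m,\alpha}\to S_{m',\alpha}$. Let $\Rib_0(G)$ be the reduct of $\Rib(G)$ that keeps the ordered set $\Gamma$ and the sorts $S_m$, with their constants, projections and additions, and these maps.

\begin{lemma}\label{lem:smith}
$\Rib(G)$ is interpretable in $\Rib_0(G)$, by an interpretation that is the identity on the sorts of $\Rib_0(G)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a pp-formula in $n$ variables. A tuple in $\varphi(G)$ lies, together with its witnesses, in a finitely generated subgroup of $G$, and such a subgroup is free. Hence $\varphi(G)$ is generated by the tuples $(k_1g,\ldots,k_ng)$ with $(k_1,\ldots,k_n)\in\varphi(\Z)$ and $g\in G$.

By the elementary divisor theorem, some matrix in $\mathrm{GL}_n(\Z)$ carries $\varphi(\Z)$ onto $m_1\Z\times\cdots\times m_n\Z$, with all $m_i\geqslant0$. This matrix carries $\varphi(G)$ onto $\prod_im_iG$ and preserves each $G_\alpha^n$. It therefore identifies $S_{\varphi,\alpha}$ with $\prod_iS_{m_i,\alpha}$, for all $\alpha$ at once.

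If $\varphi(y)\to\psi(h(y))$ holds in all abelian groups, then $h(\varphi(\Z))\subseteq\psi(\Z)$. In the new coordinates, $h$ is thus a matrix whose entries $k$ satisfy $km\in m'\Z$, where $m$ and $m'$ belong to the column and row of the entry. So $h_\alpha$ is a matrix of maps from $\Rib_0(G)$.
\end{proof}

\begin{lemma}\label{lem:ribs}
For each $\alpha\in\Gamma$, one of the following holds.
\begin{enumerate}
\item $S_{0,\alpha}$ is isomorphic as an ordered group to $C$, where $C=\Z$ or $C=\R$. For all $m$ we have $S_{m,\alpha}\cong C/mC$, and the maps of $\Rib_0(G)$ are the natural ones.
\item $S_{0,\alpha}=0$, and there is a torsion group $H_\alpha$ with $S_{m,\alpha}\cong H_\alpha[m]$ for all $m\geqslant1$. The map $S_{m,\alpha}\to S_{m',\alpha}$ induced by $k$ is multiplication by $km/m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha$ has a successor $\alpha'$. Then $C=G_{\alpha'}/G_\alpha$ is archimedean, and purity of $G_{\alpha'}$ gives
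\[
S_{m,\alpha}=(mG+G_{\alpha'})/(mG+G_\alpha)\cong C/mC.
\]
If $C$ is discrete, it is $\Z$. Otherwise embed it densely in $\R$, with some $a\in G$ going to $1$. For $r\in\R$, consider the countably many conditions $qa<x<q'a$, with $q<r<q'$ rational. They are finitely satisfiable, so they are realized in $G$. A realization lies in $G_{\alpha'}$ and goes to $r$. Hence $C=\R$, and (1) holds.

Suppose that $\alpha$ has no successor. Then $\bigcap_{\beta>\alpha}G_\beta=G_\alpha$, so $S_{0,\alpha}=0$. Let $\Q G$ be the divisible hull of $G$. Put $D=\Q G/G$ and $D_\beta=(\Q G_\beta+G)/G$, and define
\[
D_\alpha^+=\bigcap_{\beta>\alpha}D_\beta,\qquad H_\alpha=D_\alpha^+/D_\alpha.
\]
For $m\geqslant1$, the map $x\mapsto x/m+G$ identifies $G/mG$ with $D[m]$. Since $G\cap\Q G_\beta=G_\beta$, it identifies $(mG+G_\beta)/mG$ with $D_\beta[m]$. Hence $S_{m,\alpha}\cong D_\alpha^+[m]/D_\alpha[m]$. The latter is $H_\alpha[m]$, because $D_\alpha$ is divisible. The last assertion of (2) follows from $kx/m'=(km/m')(x/m)$.
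\end{proof}

\subsection{The distal expansion}

\begin{theorem}\label{thm:oag}
Every ordered abelian group has a distal expansion. More precisely, every $\aleph_1$-saturated ordered abelian group is a reduct of a distal structure in which all its convex subgroups are uniformly definable.
\end{theorem}

\begin{proof}
Let $G$ be $\aleph_1$-saturated. Following Lemma \ref{lem:ribs}, colour $\Gamma$ by three sets $\Gamma_\Z$, $\Gamma_\R$ and $\Gamma_0$, according to whether $S_{0,\alpha}$ is $\Z$, $\R$ or $0$. Take $H_\alpha$ from that lemma for $\alpha\in\Gamma_0$, and put $H_\alpha=0$ otherwise. By Proposition \ref{prop:torsion}, the resulting structure $\cH$ is interpretable in a distal structure. Let $\cN$ be the disjoint union of that structure, $(\Z,+,<)$ and $(\R,+,<)$. Then $\cN$ is distal.

Add to $\Rib_0(G)$ a predicate for the positive elements of the ribs $S_{0,\alpha}$. The result is interpretable in $\cN$. Indeed, over $\Gamma_0$ the sorts $S_m$ with $m\geqslant1$ are given by $\cH$, and the fibres of $S_0$ are zero. Over $\Gamma_C$, for $C=\Z$ or $C=\R$, the sort $S_m$ is $\Gamma_C\times C/mC$, once an isomorphism $S_{0,\alpha}\cong C$ is chosen for each $\alpha\in\Gamma_C$.

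By Lemma \ref{lem:smith}, $\Rib(G)$ with this predicate is interpretable in $\cN$, so it has a distal expansion $\cR$. By Theorem \ref{thm:lift}, $(G,\cR)$ is distal. The subgroups $G_\alpha$ are uniformly definable in it. The order of $G$ is definable too, since $a>0$ if and only if $\ell_0(a)$ is a positive element of its rib.
\end{proof}

\section{Henselian fields with a generic derivation}\label{sec:hensel}

\subsection{Background}

We view valued fields in the one-sorted language $\cL_\Div$. A valued field is \emph{finitely ramified} if, for each $n\geqslant1$, only finitely many values lie between $0$ and $v(n)$.

\begin{fact}[{\cite[Main Theorem]{ACGZ}}]\label{fact:ake}
A henselian valued field has a distal expansion if and only if it is finitely ramified and both its residue field and its value group have distal expansions.
\end{fact}

Theorem \ref{thm:oag} removes one of these conditions.

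\begin{corollary}\label{cor:ake}
A henselian valued field has a distal expansion if and only if it is finitely ramified and its residue field has a distal expansion. \qed
\end{corollary}

From now on, let $T$ be the theory of a non-trivially valued henselian field $K$ of characteristic $0$, with maximal ideal $\mathfrak m$. For $n\geqslant1$, let $\rv_n$ be the natural map from $K$ to $\RV_n=K^\times/(1+n\mathfrak m)\cup\{0\}$. An \emph{$\RV$-enrichment} of $T$ is a completion of $T$ in the language with these sorts and maps, together with arbitrary further relations on the sorts $\RV_n$.

\begin{fact}[{\cite[Sections 4 and 5]{Fle}}]\label{fact:flenner}
An $\RV$-enrichment of $T$ eliminates field quantifiers. Every subset of the field definable over a tuple $b$ is defined by a formula $\chi(\rv_n(x-c_1),\ldots,\rv_n(x-c_k),e)$, where $\chi$ involves only the $\RV$-sorts and $c_1,\ldots,c_k,e$ lie in $\acl(b)$.
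\end{fact}

The theory $T_\delta^*$ of \cite[Section 2.2]{CKP} extends $T$ by axioms for a derivation $\delta$ and by the following scheme. Let $P$ be a differential polynomial in one variable, of order $m\geqslant1$. If the associated ordinary polynomial has a zero $u$ at which the separant does not vanish, then $P$ has zeros $a$, with non-zero separant, for which $(a,\delta a,\ldots,\delta^ma)$ is arbitrarily close to $u$. The same axioms define $(T')^*_\delta$ for an $\RV$-enrichment $T'$, so $(T')^*_\delta$ contains $T_\delta^*$.

\begin{fact}[{\cite[Sections 1.2, 2.3, 2.4 and Appendix A]{CKP}}]\label{fact:ckp}
The theory $T_\delta^*$ is consistent and complete, and so is $(T')_\delta^*$ for every $\RV$-enrichment $T'$ of $T$. If $T'$ is distal, then $(T')_\delta^*$ is distal.
\end{fact}

\subsection{Transfer of distal expansions}

A derivation need not be compatible with an arbitrary distal expansion of $T$. We therefore replace the given expansion by an $\RV$-enrichment, as in \cite[Section 5]{ACGZ}.

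\begin{lemma}\label{lem:rv}
If $T$ has a distal expansion, then it has a distal $\RV$-enrichment.
\end{lemma}

\begin{proof}
Add the imaginary sorts $\RV_n$ to a distal expansion of $T$, and let $\cR$ be the full structure induced on them. It is distal by Fact \ref{fact:distal}(3). Let $T'$ be the $\RV$-enrichment obtained by keeping only the valued field, the maps $\rv_n$ and $\cR$. By Fact \ref{fact:flenner} and Proposition \ref{prop:centres}, it suffices to check that $\rv_n$ is a leading term map on the additive group.

Put $\rv_n(u)\boxplus\rv_n(u')=\rv_n(u+u')$ when $v(u+u')=\min(v(u),v(u'))$, and leave it undefined otherwise. Neither this condition nor the value changes when $u$ and $u'$ are multiplied by elements of $1+n\mathfrak m$. So $\boxplus$ is well defined and satisfies (L1). For (L2), choose $c^*$ with $v(u-c^*)$ maximal. For $c\in C$ we then have $v(u-c)\leqslant v(u-c^*)$, and hence also $v(u-c)\leqslant v(c^*-c)$. Thus $v(u-c)=\min(v(u-c^*),v(c^*-c))$.
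\end{proof}

\begin{theorem}\label{thm:hensel}
The following are equivalent.
\begin{enumerate}
\item $K$ is finitely ramified and its residue field has a distal expansion.
\item $T$ has a distal expansion.
\item $T_\delta^*$ has a distal expansion.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:ake} gives the equivalence of (1) and (2). Condition (3) implies (2), since $T\subseteq T_\delta^*$. Assume (2), and take $T'$ from Lemma \ref{lem:rv}. By Fact \ref{fact:ckp}, $(T')_\delta^*$ is a distal expansion of $T_\delta^*$.
\end{proof}

\section{Applications to dense pairs}\label{sec:pairs}

A \emph{dense pair} of models of $T$ is a model $M$ with a predicate for a proper elementary substructure $P$ that is topologically dense in $M$. We write $T_P$ for the theory of such pairs.

\subsection{Henselian fields}

Let $T$ be as in Section \ref{sec:hensel}. Then $T_P$ is complete, and the field of constants of a model of $T_\delta^*$ makes it a model of $T_P$ \cite[Section 4]{CKP}. So a distal expansion of $T_\delta^*$ yields one of $T_P$, and a distal expansion of $T_P$ is one of $T$.

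\begin{corollary}\label{cor:henselpairs}
The conditions of Theorem \ref{thm:hensel} hold if and only if $T_P$ has a distal expansion. \qed
\end{corollary}

\subsection{O-minimal groups}

For the rest of the section, $T$ is an o-minimal $\cL$-theory expanding the theory of ordered groups. As in \cite{vdD}, it has a constant for a positive element. Then $\dcl$ is a pregeometry, $\dcl$-closed sets are elementary substructures, and $T_P$ is consistent and complete \cite{vdD}. A dense pair of models of an o-minimal expansion of $T$ restricts to a dense pair of models of $T$. We are thus free to replace $T$ by such an expansion, and in particular to name constants.

\begin{fact}[\cite{LP,PS}; see also \cite{Pet}]\label{fact:tri}
Some model $M$ of $T$ has one of the following properties.
\begin{enumerate}
\item $M$ is a reduct of an ordered vector space over an ordered division ring, with constants.
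\item $M$ defines, with parameters, a real closed field whose underlying ordered set is an open interval.
\end{enumerate}
\end{fact}

In case (1) we use the construction of Nell \cite{Nell}. We include the argument, since we need it over division rings.

\begin{proposition}\label{prop:linear}
If $T$ is the theory of a non-zero ordered vector space over an ordered division ring $\Lambda$, with constants, then $T_P$ has a distal expansion.
\end{proposition}

\begin{proof}
Let $(M,P)$ be a dense pair. Make $V=M/P$ an ordered $\Lambda$-vector space, lexicographically with respect to some basis, and let $\pi\colon M\to V$ be the quotient map. The fibres of $\pi$ are dense in $M$.

We claim that $(M,V,\pi)$ eliminates quantifiers. Consider an embedding of a substructure $(A,W)$ of one model into a sufficiently saturated second model. Extend it to the whole second sort, by quantifier elimination for ordered vector spaces. Let $a\notin A$ lie in the first sort. By density and saturation, the image of the cut of $a$ over $A$ is realized in the fibre over the image of $\pi(a)$. This extends the embedding to $A+\Lambda a$, and the claim follows.

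Hence every formula is a Boolean combination of formulas of $M$ and formulas of $V$, where $\pi$ may be applied to the variables of the latter. Both $M$ and $V$ are o-minimal, so all these formulas are finitely isolated. By Proposition \ref{prop:criterion} the structure is distal, and it defines $P=\ker\pi$.
\end{proof}

\subsection{Derivations with values in a local field structure}

Assume now that we are in case (2) of Fact \ref{fact:tri}, with the field $\emptyset$-definable. A tuple is \emph{generic} over a set $C$ if it is $\dcl$-independent over $C$. We use the following consequence of $C^1$ cell decomposition: a $C$-definable function from an open subset of a power of the field to the field is $C^1$ near every point that is generic over $C$.

\begin{lemma}\label{lem:chart}
After naming constants, there is a $\emptyset$-definable real closed field $R$ on an open interval, whose zero is $0$, such that the group operations $x+y$ and $-x$ are $C^1$ near the origin in the sense of $R$.
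\end{lemma}

\begin{proof}
This is the usual translation argument for definable groups. In a saturated model, choose a generic element $e$ of the given field, and choose $(t_1,t_2,t_3)$ generic over $e$ and close to $0$. Write $m(x,y,z)=x-y+z$, $\tau_s(x)=x+s$ and $t=t_1-t_2+t_3$. Then
\[
m=\tau_{-t}\circ m\circ(\tau_{t_1}\times\tau_{t_2}\times\tau_{t_3}).
\]
Now $e$ is generic over each $t_i$, the triple $(e+t_1,e+t_2,e+t_3)$ is generic, and $e+t$ is generic over $t$. So $m$ is $C^1$ near $(e,e,e)$.

Conjugate the field operations by the field translation that moves zero to $e$. This does not change which functions are $C^1$. Then transport the field along $\tau_{-e}$, which commutes with $m$. In the resulting field $R$, the map $m$ is $C^1$ near $(0,0,0)$. Finally, $x+y=m(x,0,y)$ and $-x=m(0,x,0)$.
\end{proof}

Let $f$ be a definable function from a neighbourhood of $a\in M^n$ to $M$, and put $f_a(h)=f(a+h)-f(a)$. Call $f$ \emph{smooth at $a$} if, near $0$, the function $f_a$ takes values in $R$ and is $C^1$. In that case let $\partial_if(a)\in R$ be the $i$-th partial derivative of $f_a$ at $0$. These notions are definable over the parameters of $f$. The chain rule holds, because $(f\circ g)_a=f_{g(a)}\circ g_a$.

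\begin{lemma}\label{lem:smooth}
A $C$-definable function $f$ is smooth at every point $a$ of its domain that is generic over $C$.
\end{lemma}

\begin{proof}
The function $f$ is defined and continuous near $a$. In a saturated extension, choose $p$ generic over $Ca$ and close to $a$. Then $a-p$ is generic over $Cp$, so $f_p$ is $C^1$ near $a-p$. We have
\[
f_a(h)=f_p((a-p)+h)-f_p(a-p).
\]
If $p$ is close enough to $a$, both $a-p$ and $f_p(a-p)$ lie where the group operations are $C^1$. So $f_a$ is $C^1$ near $0$.
\end{proof}

The rest of the construction follows \cite{FK}, which treats the case $R=M$.

\begin{definition}
A \emph{derivation} on $M\models T$ is a map $\delta\colon M\to R$ such that, whenever $f$ is $\emptyset$-definable and smooth at $a$,
\begin{equation}\label{eq:der}
\delta f(a)=\sum_i\partial_if(a)\,\delta a_i,
\end{equation}
where the right-hand side is computed in $R$. Since $R\subseteq M$, we can iterate $\delta$, and we write $\nabla^na=(a,\delta a,\ldots,\delta^na)$. The derivation is \emph{generic} if, for every $n\geqslant0$, every non-empty $\cL(M)$-definable open set $U\subseteq M\times R^n$ and every $\cL(M)$-definable $g\colon U\to R$, there is $a\in M$ with $\nabla^na\in U$ and $\delta^{n+1}a=g(\nabla^na)$.
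\end{definition}

Both conditions are expressed by first-order schemes. Below, $\dcl$ always refers to $\cL$.

\begin{lemma}\label{lem:extend}\leavevmode
\begin{enumerate}
\item If $X$ is a $\dcl$-basis of $M$, every map $X\to R$ extends uniquely to a derivation.
\item Let $\delta$ be a derivation and suppose $\delta(X)\subseteq\dcl(X)$. Then $\dcl(X)$ is closed under $\delta$. An $\cL$-elementary map from $\dcl(X)$ to another model with a derivation commutes with the derivations, provided it does so on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\dcl(X)$ is $f(u)$ for a $\emptyset$-definable function $f$ and a generic tuple $u$ from $X$. By Lemma \ref{lem:smooth}, $f$ is smooth at $u$. So \eqref{eq:der} computes $\delta f(u)$ by a $\emptyset$-definable function of $u$ and $\delta u$. This gives (2) and the uniqueness in (1).

For existence, use \eqref{eq:der} at such tuples $u$ as a definition. Two representations of an element can be written with the same tuple $u$, and then the two functions agree near $u$, since $u$ is generic. So $\delta$ is well defined. The chain rule gives \eqref{eq:der} in general.
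\end{proof}

\begin{proposition}\label{prop:generic}
Some model of $T$ has a generic derivation. In the theory of such structures, every formula $\varphi(x)$ is equivalent to $\varphi^*(\nabla^nx)$ for some $n$ and some $\cL$-formula $\varphi^*$.
\end{proposition}

\begin{proof}
Let $\delta$ be a derivation on $M$, for instance the zero derivation, and let $U$ and $g$ be as in the definition of genericity. In an elementary extension, take $(u_0,\ldots,u_n)\in U$ generic over $M$. By Lemma \ref{lem:extend}(1), $\delta$ extends to $\dcl(Mu)$ with $\delta u_i=u_{i+1}$ for $i<n$ and $\delta u_n=g(u)$. A chain of such extensions produces a generic derivation.

For the second assertion, take two sufficiently saturated models $M$ and $M'$ with generic derivations. Consider the $\cL$-elementary bijections $\sigma\colon A\to A'$ between small $\delta$-closed elementary substructures that commute with $\delta$. We show that they form a back-and-forth system. Let $a\in M\setminus A$.

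\emph{Case 1: every $\nabla^na$ is generic over $A$.} Each formula in $\tp_\cL(\nabla^na/A)$ then contains a non-empty $A$-definable open subset of $M\times R^n$. By genericity of the derivation on $M'$ and saturation, there is $a'\in M'$ such that $\nabla^na'$ realizes $\sigma(\tp_\cL(\nabla^na/A))$ for every $n$.

\emph{Case 2: there is $n$ such that $\nabla^na$ is generic over $A$ and $\delta^{n+1}a=g(\nabla^na)$, with $g$ definable over $A$.} Each formula in $\tp_\cL(\nabla^na/A)$ contains a non-empty $A$-definable open set on which $g$ is defined and takes values in $R$. So there is $a'\in M'$ such that $\nabla^na'$ realizes $\sigma(\tp_\cL(\nabla^na/A))$ and $\delta^{n+1}a'=\sigma(g)(\nabla^na')$.

One of the two cases occurs. In both, Lemma \ref{lem:extend}(2) shows that $\sigma$ extends to a map of the system that sends $a$ to $a'$. The other direction is symmetric.

Now suppose that $a$ and $a'$ are tuples such that $\nabla^na$ and $\nabla^na'$ have the same $\cL$-type for all $n$. By Lemma \ref{lem:extend}(2), some map of the system sends $a$ to $a'$. So the two tuples have the same type in the language with $\delta$, and the assertion follows by compactness.
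\end{proof}

\subsection{Simon's question}

\begin{theorem}\label{thm:simon}
If $T$ is an o-minimal theory expanding the theory of ordered groups, then $T_P$ has a distal expansion.
\end{theorem}

\begin{proof}
In case (1) of Fact \ref{fact:tri}, apply Proposition \ref{prop:linear}. In case (2), name constants as in Lemma \ref{lem:chart}, and let $\delta$ be a generic derivation on a model $M$.

By Proposition \ref{prop:generic}, each formula $\varphi(x;y)$ is equivalent to some $\varphi^*(\nabla^nx;\nabla^ny)$. The formula $\varphi^*$ is finitely isolated in $T$, which is o-minimal. Since $\nabla^n$ is $\emptyset$-definable in $(M,\delta)$, it follows that $\varphi$ is finitely isolated in $(M,\delta)$. So $(M,\delta)$ is distal by Proposition \ref{prop:criterion}.

Let $P=\{a\in M:\delta a=0\}$. Each element of $\dcl(P)$ is $f(u)$ with $u$ a generic tuple from $P$, so it lies in $P$ by Lemma \ref{lem:smooth} and \eqref{eq:der}. Hence $P$ is an elementary substructure. Genericity, applied with $n=0$ and $g=0$, shows that $P$ meets every interval. Applied with a non-zero constant $g$, it shows that $P\neq M$. Thus $(M,P)\models T_P$.
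\end{proof}

By \cite{CSt}, all relations definable in an ordered abelian group, in the dense pairs of Theorem \ref{thm:simon}, or in the fields and pairs satisfying the conditions of Theorem \ref{thm:hensel}, have the strong Erd\H{o}s--Hajnal property.

Dense pairs make sense for any geometric theory, and those of distal geometric theories are studied in \cite{BKR}. Our arguments need a linear or differentiable structure, and they leave the following open.

\begin{question}
Does $T_P$ have a distal expansion whenever $T$ is distal and geometric?
\end{question}

\appendix

\section{A criterion for distality}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The first assertion follows from Fact \ref{fact:distal}(2). When $|B|\leqslant1$, take $B_0=B$.

For the converse, suppose the theory is not distal. By Fact \ref{fact:distal}(1), there are a single element $a$ and an indiscernible sequence $(b_i)_{i\in\Q}$ that is indiscernible over $a$ once $b_0$ is removed, but not otherwise. Then some formula over $a$ holds of all increasing tuples of terms that avoid $b_0$, and fails for one increasing tuple that contains $b_0$. Restrict the sequence to an open interval $J$ around $0$ containing no other index of that tuple, and append the other entries of the tuple to every term. This preserves both indiscernibility assumptions, and it gives a formula $\varphi(x;y)$ such that, for $i\in J$,
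\[
\varphi(a;b_i)\text{ holds}\iff i\neq0.
\]

Suppose that $\varphi$ is finitely isolated, with bound $N$. Apply this to $a$ and $N+1$ terms with non-zero indices. We obtain a finite set $I\subseteq J\setminus\{0\}$, an index $j\in J\setminus(I\cup\{0\})$, a tuple $c\in\acl(b_I)$ and a formula $\theta$ such that
\[
\theta(a,c)\wedge\forall x\,\big(\theta(x,c)\to\varphi(x;b_j)\big).
\]
The existence of such a $c$, among the boundedly many solutions of a fixed formula over $b_I$, is a first-order property of $(a,b_I,b_j)$. It therefore holds for every choice of non-zero indices of the same order type as $(I,j)$. So we may assume that $0$ and $j$ lie in the same interval $J'$ of $J\setminus I$.

The sequence $(b_i)_{i\in J'}$ is indiscernible over $b_I$, hence over $\acl(b_I)$, and so over $c$. It follows that $\theta(x,c)$ implies $\varphi(x;b_0)$. Then $\varphi(a;b_0)$ holds, a contradiction.
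\end{proof}

\end{document}
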